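\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\finis}{\hfill$\square$\par\bigskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{An Elementary Proof of the Singular Value Inequality for Heinz Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textit{Abstract: }
We derive Audenaert's singular value inequality for Heinz means from the scalar
inequality $t^p\le pt+1-p$, $0\le p\le1$. The proof is self-contained and makes no use of
matrix monotone or matrix convex functions.

\section{Introduction}
For $0\le s\le 1$, the Heinz mean of two positive numbers is
\[
H_s(a,b)=(a^sb^{1-s}+a^{1-s}b^s)/2 .
\]
It never exceeds their arithmetic mean. The same formula defines $H_s(A,B)$ for positive
semidefinite matrices, and Bhatia and Davis \cite{bd} showed that the comparison with
$(A+B)/2$ persists in every unitarily invariant norm. Zhan \cite{zhan} conjectured that it
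persists for each singular value:
\begin{equation}\label{eq:zhan}
\sigma_j(H_s(A,B))\le\sigma_j((A+B)/2).
\end{equation}

For $s=1/2$ this is an inequality of Bhatia and Kittaneh \cite{bk90}, and Tao \cite{tao}
settled $s=1/4$ and $s=3/4$. The full conjecture was proved by Audenaert \cite{aud}. He first
obtains an inequality for matrix monotone functions from their integral representation. He then
applies Tao's block matrix inequality twice, to cover two different ranges of $s$. For later
developments see \cite{dlv} and the survey \cite{ffsz}.

The purpose of this note is to show that the theory of matrix monotone functions can be dropped
altogether. Since (\ref{eq:zhan}) concerns one eigenvalue of $(A+B)/2$ at a time, we may replace
the power functions by their tangent lines at that eigenvalue. This turns the matrices to be
estimated into affine functions of $A+B$, which commute. We first prove a convenient form of the
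Bhatia--Kittaneh inequality (Section 3), and then insert the tangent lines (Section 4).
A single computation covers all $s$.

\bigskip

\textit{Remark:} Several ingredients come from earlier work. Factorisations of the type
(\ref{eq:factor}) are used in \cite{aud}, and the one for $s=1/4$ goes back to \cite{bk00}.
That scalar concavity can suffice for eigenvalue inequalities is known from the work of Aujla
and Silva \cite{as} and Bourin \cite{bourin}. Products of averages of powers, which underlie our
estimate, were studied by Bourin and Ricard \cite{br} using the inequalities of Choi and Furuta.
Our contribution is the use of two tangent lines at one eigenvalue to prove (\ref{eq:zhan}).

\section{Preliminaries}
All matrices belong to $M_n(\C)$. For Hermitian matrices, $X\le Y$ means that $Y-X$ is positive
semidefinite. We write $|Z|=(Z^*Z)^{1/2}$ and $A^0=I$. Real eigenvalues are numbered so that
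$\lambda_1\ge\dots\ge\lambda_n$, and $\sigma_j(Z)=\lambda_j(|Z|)$.

Besides the spectral and polar decompositions, we need two basic facts \cite{bhatia}: the
products $YZ$ and $ZY$ have the same eigenvalues, and $X\le Y$ implies
$\lambda_j(X)\le\lambda_j(Y)$ (Weyl monotonicity).

\section{A singular value inequality for products}
The following lemma is a variant of the inequality $2\sigma_j(CD^*)\le\lambda_j(C^*C+D^*D)$ of
\cite{bk90}; see \cite{alb} for related variants. We prove it directly.

\begin{lemma}
If $0\le X\le Q$ and $(C^*C+D^*D)/2\le P$, then, for $j=1,\dots,n$,
\[
\sigma_j(CXD^*)\le\lambda_j(PQ).
\]
\end{lemma}
\textit{Proof.}
Choose a unitary $U$ with $U^*CXD^*=|CXD^*|$, and put
\[
S=(C^*U+D^*)/2,\qquad T=(C^*U-D^*)/2 .
\]
Multiplying out gives
\[
S^*XS-T^*XT=|CXD^*|,\qquad SS^*+TT^*=(C^*C+D^*D)/2 .
\]
Hence $|CXD^*|\le S^*QS$ and $SS^*\le P$. By the two facts of Section 2,
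\begin{align*}
\sigma_j(CXD^*)\le\lambda_j(S^*QS)&=\lambda_j(Q^{1/2}SS^*Q^{1/2})\\
&\le\lambda_j(Q^{1/2}PQ^{1/2})=\lambda_j(PQ).
\end{align*}
\finis

\section{Application: Proof of (\ref{eq:zhan})}
\begin{theorem}[Audenaert]
Let $A,B\in M_n(\C)$ be positive semidefinite and let $0\le s\le1$. Then, for $j=1,\dots,n$,
\[
\sigma_j(A^sB^{1-s}+A^{1-s}B^s)\le\sigma_j(A+B).
\]
\end{theorem}
\textit{Proof.}
Fix $j$ and put $M=(A+B)/2$. We may assume that $s\le1/2$ by symmetry, that $A$ and $B$ are
positive definite by continuity, and that $\lambda_j(M)=1$ by homogeneity. We must show that
$\sigma_j(H_s(A,B))\le1$.

With $p=2s$ and $q=1-2s$,
\begin{equation}\label{eq:factor}
H_s(A,B)=A^s\,\frac{A^q+B^q}{2}\,B^s .
\end{equation}
Since $p,q\ge0$ and $p+q=1$, we have $t^p\le pt+q$ and $t^q\le qt+p$ for all $t>0$.
Apply these inequalities to the eigenvalues of $A$ and of $B$ separately, and average:
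\[
\frac{A^p+B^p}{2}\le pM+qI,\qquad \frac{A^q+B^q}{2}\le qM+pI .
\]
Lemma 1, with $C=A^s$, $D=B^s$ and $X=(A^q+B^q)/2$, now gives
\[
\sigma_j(H_s(A,B))\le\lambda_j\big((pM+qI)(qM+pI)\big)=1 .
\]
The equality holds because $t\mapsto(pt+q)(qt+p)$ is increasing on $[0,\infty)$ and takes the
value $1$ at $t=\lambda_j(M)=1$.
\finis

The proof of (\ref{eq:zhan}) is complete, and does not depend on the two remarks that follow.

\bigskip

\textit{Remark:} For any continuous concave functions $f,g:[0,\infty)\to[0,\infty)$, matrix
monotone or not, the same argument gives
\[
\sigma_j\Big(f(A)^{1/2}\,\frac{g(A)+g(B)}{2}\,f(B)^{1/2}\Big)\le f(m)g(m),
\qquad m=\lambda_j(M).
\]
Indeed, by continuity we may assume $m>0$. Let $k\ge f$ and $\ell\ge g$ be supporting lines at
$m$. They are non-negative on $[0,\infty)$, hence non-decreasing, and so is their product there.
Lemma 1 applies with $P=k(M)$ and $Q=\ell(M)$, and $\lambda_j(PQ)=k(m)\ell(m)=f(m)g(m)$.

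\bigskip

\textit{Remark:} The auxiliary inequality that we have bypassed, \cite[Theorem 1]{aud}, also has a
short derivation from textbook facts, for which we claim no novelty. A continuous matrix monotone
function on $[0,\infty)$ has the form
$f(t)=\alpha+\beta t+\int_0^\infty\frac{ut}{t+u}\,d\mu(u)$, with $\alpha$ real, $\beta\ge0$ and
$\mu$ a positive measure, and inversion is matrix convex on positive definite matrices
\cite[Chapter V]{bhatia}. The identities
\[
\frac{ut}{t+u}=u-\frac{u^2}{t+u},\qquad \frac{ut^2}{t+u}=ut-u^2+\frac{u^3}{t+u},
\]
together with the matrix convexity of $t^2$, therefore show that $f$ is matrix concave and that
$tf(t)$ is matrix convex. Consequently, for $A,B\ge0$,
\[
Af(A)+Bf(B)\ge 2Mf(M)=M^{1/2}\,2f(M)\,M^{1/2}\ge M^{1/2}\big(f(A)+f(B)\big)M^{1/2},
\]
which is the inequality in question.

\end{document}
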